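\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\St}{\mathbb{S}^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dif}{\,\mathrm{d}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\grad}{grad}

\title[Chiral skyrmions without symmetry]{Chiral skyrmions without symmetry: uniqueness and stability up to the critical current}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study planar chiral magnets with an arbitrary in-plane Dzyaloshinskii-Moriya tensor, for which no reduction to a radial profile is available. In strong fields we prove that the skyrmion and the antiskyrmion, when they exist, are unique and non-degenerate, that there are no other non-constant critical points of low energy, and that there are no minimizers of higher degree. For the Landau-Lifshitz-Gilbert equation with spin transfer torque we obtain a unique traveling skyrmion, which attracts every solution of the same degree with energy below $4\pi$. The current need not be small: it may be any fixed fraction of the critical current at which the ferromagnetic background itself becomes unstable.
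\end{abstract}
\maketitle

\section{Introduction and main results}

This paper deals with magnetizations $m=(m',m_3):\R^2\to\St$ and energies
\begin{equation}\label{eq:E}
E(m)=\int_{\R^2}\frac12|\nabla m|^2-2\,(Dm')\cdot\nabla m_3+V(m)\dif x .
\end{equation}
Here $D$ is any real $2\times2$ matrix. Up to a divergence, this covers every Dzyaloshinskii-Moriya interaction $\sum_j d_j\cdot(\del_jm\times m)$ with horizontal vectors $d_1,d_2$. The potential $V\in C^\infty(\St)$ satisfies, for some $h>0$,
\[
V>0\ \text{ on }\St\setminus\{e_3\},\qquad V(m)=\frac h2|m-e_3|^2+O(|m-e_3|^3).
\]
It need not be axisymmetric and may, for instance, contain a cubic anisotropy. The model of Li and Melcher \cite{LM} is the case where $D$ is a rotation and $V=h(1-m_3)$. Our results hold when the operator norm $|D|$ is small. For the Zeeman potential this means, by scaling, that $h\ge C|D|^2$, which is the strong field regime of \cite{LM}.

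Let $E_d$ be the infimum of $E$ among maps with $m-e_3\in H^1$ and degree
\[
Q(m)=\frac1{4\pi}\int_{\R^2}m\cdot\del_1m\times\del_2m\dif x=d .
\]
Identifying $\R^2$ with $\C$, we write
\[
Dz=\mu z+\nu\bar z,\qquad \kappa_-=|\mu|,\qquad\kappa_+=|\nu| .
\]
Then $|D|=\kappa_-+\kappa_+$, and for generic $D$ both constants are non-zero.

\begin{theorem}\label{thm:min}
There is $\eps=\eps(V)>0$ such that for $|D|\le\eps$ and either choice of sign:
\begin{itemize}
\item[(i)] If $\kappa_\pm\ne0$, then $E_{\pm1}<4\pi$ is attained by a map $m_\pm$ that is unique up to translation. It is a diffeomorphism onto $\St\setminus\{e_3\}$, and for some $c>0$ its Hessian satisfies $\mathcal H(\sigma)\ge c\|\sigma\|_{H^1}^2$ for all tangent fields $\sigma$ that are $L^2$-orthogonal to $\del_1m_\pm$ and $\del_2m_\pm$.
\item[(ii)] If $\kappa_\pm=0$, then $E_{\pm1}=4\pi$ is not attained.
\item[(iii)] For $d\ge2$ we have $E_{\pm d}=d\,E_{\pm1}$, and this infimum is not attained.
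\end{itemize}
\end{theorem}

Uniqueness extends to critical points well above the minimal energy.

\begin{theorem}\label{thm:crit}
For $\delta>0$ there is $\eps=\eps(V,\delta)>0$ with the following property. Let $|D|\le\eps$, and let $m$ be a non-constant critical point such that
\begin{equation}\label{eq:low}
E(m)\le8\pi-\delta,\qquad\text{or}\qquad Q(m)\text{ is odd and }E(m)\le12\pi-\delta .
\end{equation}
Then $m$ is a translate of $m_-$ or $m_+$.
\end{theorem}

For the isotropic model, minimizers were constructed in \cite{Mel}. The axisymmetric skyrmion was shown to be a strict local minimizer in \cite{LM}, and its global minimality was recently proved by Duan \cite{Duan} and Li \cite{Li} in explicit parameter ranges. See \cite{DMSS} for easy-axis anisotropy and \cite{IMRS} for a quartic potential. These proofs start from a radial profile. For anisotropic $D$, Hoffmann et al.\ \cite{Hof} showed that the sign of $\det D$ selects the non-trivial degree of least energy, and the lack of a stability result for such minimizers was pointed out in \cite{LM}. Theorem \ref{thm:min} settles uniqueness and stability in strong fields, including in the disfavored degree.

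We use the calibration found in \cite{Duan,DMSS,Li}. It applies to any solution that is a diffeomorphism and obeys a two-sided gradient bound. Our contribution to the static problem is to prove these properties for all solutions satisfying \eqref{eq:low}, without an ordinary differential equation.

Our principal result concerns the motion driven by a spin current $v=v(t)\in\R^2$,
\begin{equation}\label{eq:LLG}
\del_tm+(v\cdot\nabla)m=m\times\big[\alpha\,\del_tm+\beta(v\cdot\nabla)m-h_{\rm eff}(m)\big],
\end{equation}
where $\alpha>0$, $\beta\in\R$, and $-h_{\rm eff}$ is the $L^2$ gradient of $E$. Traveling waves for infinitesimally small $v$ were obtained in \cite{LM} from the implicit function theorem. D\"oring and Melcher \cite{DM} proved stability in a related model on a finite time interval depending on $v$.

There is a natural limit to the admissible currents. A spin wave of wave vector $\xi$ on the background $e_3$ has growth rate
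\[
-\frac{\alpha(|\xi|^2+h)+(\beta-\alpha)v\cdot\xi}{1+\alpha^2}.
\]
The background of any soliton is therefore linearly unstable once $|\beta-\alpha||v|>2\alpha\sqrt h$; see \cite{MRME}, where skyrmions at high currents are studied numerically. We show that in strong fields skyrmions remain stable up to this limit. Let
\[
\cA_\pm=\Big\{m:\ m-e_3\in H^\infty=\textstyle\bigcap_jH^j,\ Q(m)=\pm1,\ E(m)<4\pi\Big\}.
\]
The value $4\pi$ is the energy of a collapsed skyrmion, and $\cA_\pm$ contains arbitrarily concentrated maps if $\kappa_\pm\neq0$.

\begin{theorem}\label{thm:dyn}
Let $\alpha>0$ and $0<\theta<1$. There are $\eps,\gamma>0$, depending only on $V,\alpha,\theta$, such that the following holds if $|D|\le\eps$, $\kappa_\pm\ne0$, and $v$ is continuous with
\[
|\beta-\alpha|\,|v(t)|\le2\theta\alpha\sqrt h\qquad\text{for all }t\ge0 .
\]
\begin{itemize}
\item[(i)] Every solution of \eqref{eq:LLG} starting in $\cA_\pm$ is global and stays in $\cA_\pm$, and $m(t)-e_3$ is bounded in every $H^j$.
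\item[(ii)] Any two such solutions satisfy $\inf_{y}\|m(t)-\tilde m(t,\cdot-y)\|_{L^2}\le Ce^{-\gamma t}$.
\item[(iii)] If $v$ is constant, there is exactly one traveling wave $m_v(x-ct)$ with $m_v\in\cA_\pm$, up to translation. For every solution starting in $\cA_\pm$ there is $y\in\R^2$ with
\[
\|m(t)-m_v(\cdot-ct-y)\|_{H^j}\le C_je^{-\gamma t}\qquad\text{for all }j.
\]
\end{itemize}
\end{theorem}

Theorems \ref{thm:crit} and \ref{thm:dyn} are new even for the isotropic model. The constants $\eps$ come from compactness arguments and are not explicit.

As observed in \cite{DM}, the current does work only on the non-conformal part of $\nabla m$. We bound this part by the tension field with the asymptotically sharp constant, which shows that the flow is repelled from the level $4\pi$. We then prove that the flow contracts $L^2$ distances modulo translations. Both steps exploit the fact that a harmonic map of degree one fails logarithmically to be square integrable. The same logarithm determines the size of static skyrmions in \cite{BMS,GW}.

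Section \ref{sec:prel} collects the basic identities, and Section \ref{sec:min} contains the proofs of Theorems \ref{thm:min} and \ref{thm:crit}. Sections \ref{sec:below} and \ref{sec:gap} provide the nonlinear and linear estimates from which Theorem \ref{thm:dyn} is derived in Section \ref{sec:motion}. The analysis of low-energy critical points is carried out in the Appendix.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
By scaling we take $h=1$. The reflection $x\mapsto\bar x$ changes the sign of $Q$ and exchanges $\kappa_\pm$, so we consider only negative degrees. We put $k=|D|$ and $\kappa=\kappa_-\le k$, and assume that $k$ is small. Unless stated otherwise, constants depend only on $V$, and $o(1)$ tends to zero with $k$, uniformly in $D$ and in the maps considered. We write $\|\cdot\|_r$ for the $L^r$ norm, $\|\cdot\|=\|\cdot\|_2$, and $\la\cdot,\cdot\ra$ for the real $L^2$ product.

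Let $H^j_e$ be the set of $\St$-valued maps with $m-e_3\in H^j$. Smooth maps equal to $e_3$ outside a compact set are dense in $H^j_e$, and $E$ and $Q$ are continuous on $H^1_e$, see \cite{Mel}. We set
\[
\rho=|m-e_3|,\quad n=m_1+im_2,\quad J=m\cdot\del_1m\times\del_2m,\quad\del=\tfrac12(\del_1-i\del_2).
\]
Then $V(m)\asymp\rho^2$ and $|\nabla m_3|\le\rho|\nabla m|$, so that $E\ge(1-Ck)\int\frac12|\nabla m|^2+V$.

Tangent planes are complex lines under $iX=m\times X$. The fields
\[
p=\del_1m-i\del_2m,\qquad q=\del_1m+i\del_2m
\]
satisfy $|p|^2=|\nabla m|^2+2J$ and $|q|^2=|\nabla m|^2-2J$. Let $\cD_j\sigma=(\del_j\sigma)^\top$ be the covariant derivative of a tangent field, and $\cD_\pm=\cD_1\pm i\cD_2$. Since $[\cD_1,\cD_2]=-iJ$,
\begin{equation}\label{eq:bochner}
\|\cD_\pm\sigma\|^2=\|\cD\sigma\|^2\mp\int J|\sigma|^2 .
\end{equation}
Write $X'=X_1+iX_2$ for the horizontal part of a vector. For tangent $X$ we have $(iX)'=iX'+O(\rho^2|X|)$ and $|X|=|X'|+O(\rho^2|X|)$. Hence
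\begin{gather}
2\del n=p'+O(\rho^2|\nabla m|),\qquad 2\bar\del n=q'+O(\rho^2|\nabla m|),\label{eq:dn}\\
2\del\sigma'=(\cD_-\sigma)'+O\big(\rho^2|\cD\sigma|+\rho|\nabla m||\sigma|\big).\label{eq:dsigma}
\end{gather}
We combine these with the inequality
\begin{equation}\label{eq:CR}
\|\psi\|_4\le C\big(\|\psi\|\,\|f\|\big)^{1/2}+C\|g\|_{4/3}\qquad\text{if }\del\psi=f+g .
\end{equation}
Indeed, by the Bernstein and Hardy-Littlewood-Sobolev inequalities, the frequencies below $M$ contribute at most $CM^{1/2}\|\psi\|$, and those above $M$ at most $CM^{-1/2}\|f\|+C\|g\|_{4/3}$.

\subsection{First variation}
The tension field, the tangential part of $h_{\rm eff}$, is
\[
\tau=(\Delta m+b)^\top-\grad V,\qquad b=\big(2D^T\nabla m_3,\,-2\Div Dm'\big),
\]
where $|b^\top|\le Ck\rho|\nabla m|$. Translation invariance gives $\la\tau,\del_jm\ra=0$. Critical points in $H^1_e$ belong to $H_e^\infty$ by the regularity theory for harmonic maps, as in \cite[Section 2.3]{LM}. The horizontal part of $m\times\tau$ yields
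\begin{equation}\label{eq:noether}
(1-\Delta)n=i(m\times\tau)'-\Div\cG-\cF,
\end{equation}
where $\cG=(1-m_3)\nabla n+n\nabla m_3$ and
\begin{equation}\label{eq:GF}
|\cG|\le C\rho^2|\nabla m|,\qquad|\cF|\le C\rho\,(\rho+k|\nabla m|).
\end{equation}

\subsection{Bogomolny form and Jacobi operator}
The next identities are variants of those in \cite{DM,BRS}. In the holomorphic coordinate $w=n/(1+m_3)$, let $S=(\bar\mu+\bar\nu w^2)\del_w$. This is a holomorphic vector field on all of $\St$. It has $|S(e_3)|=2\kappa$, and its covariant derivative is multiplication by $\varsigma=\bar\nu n-\bar\mu\bar n$. Substituting $n=2w/(1+|w|^2)$, one finds
\begin{align*}
p\cdot S(m)&=\frac{8\operatorname{Re}[(\mu+\nu\bar w^2)\del w]}{(1+|w|^2)^2}\\
&=-2(Dm')\cdot\nabla m_3+\Div\big[\mu(1+m_3)n-\nu(1-m_3)\bar n\big].
\end{align*}
Thus, if $E_D$ denotes the middle term of \eqref{eq:E},
\begin{equation}\label{eq:bog}
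E=-4\pi Q+N+E_D,\qquad N=\int\tfrac12|p|^2+V,\qquad E_D=\int p\cdot S(m),
\end{equation}
where the last formula holds for compactly supported $m-e_3$. The $\nu$-part of $S$ has length $|\nu|\rho^2/2$. We estimate the $\mu$-part of $E_D$ from \eqref{eq:E} and the $\nu$-part from \eqref{eq:bog}. By density this gives, on all of $H^1_e$,
\begin{equation}\label{eq:ED}
|E_D|\le2\kappa I+CkN,\qquad I=\int\rho^2|\nabla m| .
\end{equation}

Varying \eqref{eq:bog} gives the pointwise identity
\begin{equation}\label{eq:tau}
\tau=\cD_+P-\bar\varsigma p-\grad V,\qquad P=p+S(m).
\end{equation}
For any $m\in H_e^\infty$, let $-\mathcal J\sigma$ be the covariant derivative of $\tau$ in the direction $\sigma$. Differentiating \eqref{eq:tau} and commuting covariant derivatives, we obtain
\begin{equation}\label{eq:jacobi}
\begin{gathered}
\mathcal J=\mathcal J_0+\mathcal R,\qquad\mathcal J_0\sigma=-\cD_+(\cD_-\sigma+\varsigma\sigma)+\bar\varsigma\,\cD_-\sigma+\sigma,\\
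|\mathcal R|\le C\big(|\nabla m||P|+k|p|+\rho\big),
\end{gathered}
\end{equation}
where $\mathcal R$ acts pointwise. The operator $\mathcal J_0$ is symmetric and commutes with $i$. At a critical point, $\mathcal H(\sigma)=\la\mathcal J\sigma,\sigma\ra$ is the Hessian.

\subsection{Low-energy critical points}
The following is proved in the Appendix.

\begin{proposition}\label{prop:shape}
Let $\delta>0$ and $k\le\eps(V,\delta)$. Every non-constant critical point satisfying \eqref{eq:low} is a diffeomorphism onto $\St\setminus\{e_3\}$, and
\begin{equation}\label{eq:modica}
\sup\frac{|\nabla m|}\rho<\infty,\qquad\Big|\tfrac12|\nabla m|^2-V(m)\Big|<|J|\quad\text{on }\R^2 .
\end{equation}
\end{proposition}

\section{Global minimality}\label{sec:min}

The next proposition is the calibration of \cite{Duan,DMSS,Li} in a form that uses no symmetry. The link with conservation of stress is also noted in \cite{Li}.

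\begin{proposition}\label{prop:cal}
Let $m_*$ be a critical point of degree $-1$ that is a diffeomorphism onto $\St\setminus\{e_3\}$ and satisfies \eqref{eq:modica}. Then
\[
E(m)\ge-Q(m)\,E(m_*)\qquad\text{for all }m\in H^1_e,
\]
with equality only for $e_3$ and the translates of $m_*$. The Hessian at $m_*$ is coercive modulo translations.
\end{proposition}

\begin{proof}
For $y\in\St$ and a pair $F=(F_1,F_2)$ of tangent vectors at $y$, write the energy density as $e(y,F)=\frac12|F|^2+\sum_jA_j(y)\cdot F_j+V(y)$, and put $\det F=y\cdot F_1\times F_2$. On $\St\setminus\{e_3\}$ define
\[
G=\nabla m_*\circ m_*^{-1},\qquad\omega=\frac{\frac12|G|^2-V}{\det G},
\]
and set both to zero at $e_3$. By \eqref{eq:modica}, $|\omega|<1$ and $|G(y)|\le C|y-e_3|$. Expanding in $F-G$ gives
\begin{equation}\label{eq:cal}
e(y,F)=\omega\det F+\sum_j\Pi_j\cdot F_j+\tfrac12|F-G|^2-\omega\det(F-G),
\end{equation}
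with $\Pi_1=A_1+G_1-\omega\,G_2\times y$ and $\Pi_2=A_2+G_2-\omega\,y\times G_1$.

The stress tensor $T_{jl}=(\del_jm_*+A_j)\cdot\del_lm_*-e\,\delta_{jl}$ satisfies $\sum_j\del_jT_{jl}=0$. By the choice of $\omega$,
\[
\Pi_j(m_*)\cdot\del_lm_*=T_{jl}-(\operatorname{tr}T)\delta_{jl}.
\]
So the one-forms $\Pi_1,\Pi_2$ pull back to $-T_{22}\dif x_1+T_{12}\dif x_2$ and $T_{21}\dif x_1-T_{11}\dif x_2$, which are closed. Hence $\Pi_j=\mathrm d\Xi_j$ on $\St\setminus\{e_3\}$. Since $|\Pi_j|\le C|y-e_3|$, we may take $\Xi_j\in C^1(\St)$ with $|\Xi_j|\le C|y-e_3|^2$.

For $m\in H^1_e$ we then have $\Xi_j(m)\in W^{1,1}$, so $\int\Pi_j(m)\cdot\del_jm=0$. Moreover $\int\omega(m)J=Q(m)\int_{\St}\omega$. This holds for smooth weights by the degree formula and density, and for our $\omega$ by bounded pointwise approximation. Taking $m=m_*$ in \eqref{eq:cal} shows $E(m_*)=-\int_{\St}\omega$. Therefore, with $B=\nabla m-G(m)$,
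\begin{equation}\label{eq:excess}
E(m)+Q(m)E(m_*)\ge\frac12\int\big(1-|\omega(m)|\big)|B|^2 .
\end{equation}

If the left side vanishes, then $\nabla m=G(m)$. So $m$ is Lipschitz, and $m_*^{-1}\circ m$ is a translation on each component of $\{m\ne e_3\}$. As $m_*$ omits $e_3$, such a component has no boundary. This settles the equality case.

Every tangent field has the form $\sigma=\sum_lX^l\del_lm_*$. For $X\in C_c^\infty$, apply \eqref{eq:excess} to $m_*(x+sX(x))$ and let $s\to0$. This gives
\[
\mathcal H(\sigma)\ge\int\big(1-|\omega(m_*)|\big)\sum_j\Big|\sum_l\del_jX^l\,\del_lm_*\Big|^2,
\]
which extends to $\sigma\in H^1$ by density and Fatou's lemma. Thus $\mathcal H\ge0$, and its kernel is spanned by $\del_1m_*,\del_2m_*$. By \eqref{eq:bochner} and \eqref{eq:jacobi}, $\mathcal H(\sigma)$ differs from $\|\sigma\|_{H^1}^2$ by lower order terms whose coefficients vanish at infinity. This perturbation is compact, and coercivity on the complement of the kernel follows.
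\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:min} and \ref{thm:crit}]
Let $\chi$ be a radial cut-off function equal to $1$ near $0$. By \eqref{eq:bog}, the map $w=a\chi/\bar z$ has energy
\[
4\pi-8\pi\operatorname{Re}(\mu a)+O\big(|a|^2\,\big|\log|a|\big|\big)\qquad\text{as }a\to0\text{ in }\C .
\]
Hence $E_{-1}\le4\pi$, and $\cA_-\ne\emptyset$ if $\kappa\ne0$. Placing compactly supported maps side by side shows $E_{-d}\le dE_{-1}$.

If $\kappa=0$, then \eqref{eq:bog} and \eqref{eq:ED} give $E>4\pi d$ in degree $-d$. This proves (ii), and (iii) in this case.

If $\kappa\ne0$, Proposition \ref{prop:wave} below, whose proof does not use this section, provides a critical point $m_-\in\cA_-$. Propositions \ref{prop:shape} and \ref{prop:cal} then give (i) and (iii). The same two propositions show that every critical point as in Theorem \ref{thm:crit} is a minimizer of degree $\pm1$.
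\end{proof}

\section{Maps below the collapse energy}\label{sec:below}

Throughout this section $m\in\cA_-$ is arbitrary. We put
\[
\lambda=\|\rho^2\|,\qquad\Theta^2=N+\|\tau\|^2,\qquad L=\log(1/\kappa).
\]
The number $\lambda$ measures the radius of the core. By \eqref{eq:bog} and \eqref{eq:ED},
\begin{equation}\label{eq:basic}
(4\pi-E)+\tfrac12N\le2\kappa I\le C\kappa\lambda,\qquad\lambda\le C\sqrt N .
\end{equation}
In particular $N\le C\kappa^2$.

\begin{lemma}\label{la:bubble}
Along any sequence with $k\to0$ and $m\in\cA_-$, the maps $m(\lambda\,\cdot)$ subconverge after translation to a harmonic map $\Phi$ of the form $w=a/\bar z$, $a\neq0$. The convergence holds in $L^2_{\rm loc}$, and in $L^2(\R^2)$ for the gradients. Moreover,
\begin{equation}\label{eq:gain}
\begin{gathered}
\lambda=o(\sqrt N),\qquad N+(4\pi-E)=o(\kappa^2),\\
\|\nabla m\|_4^2\le\|\Delta m\|\le C(\lambda^{-1}+\|\tau\|).
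\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
In the rescaled variables we have $\|\rho\|_4=1$, $\|p\|\to0$, and $\|\rho\|\|p\|\le CN/\lambda\le Ck$. From $\rho\le|n|+\rho^2/2$, \eqref{eq:dn} and \eqref{eq:CR} we obtain $1\le C\sqrt k+C\|\rho\|_8^2$. Summing Sobolev's inequality over unit squares $\Omega$ gives $\int\rho^8\le C\sup_\Omega\|\rho\|^4_{L^8(\Omega)}$.

After translation there is therefore a weak limit $\Phi\not\equiv e_3$ with $\Phi-e_3\in L^4$, $p(\Phi)=0$, and Dirichlet energy at most $4\pi$. It is a non-constant anti-rational map. So it has the stated form and energy exactly $4\pi$, and the gradients converge strongly.

Since $\Phi-e_3\notin L^2$, we get $N/\lambda^2\to\infty$, and \eqref{eq:basic} gives the second assertion in \eqref{eq:gain}. For the third, use $|\Delta m|^2=|(\Delta m)^\top|^2+|\nabla m|^4$ and Struwe's inequality \cite{Str}
\[
\int|\nabla m|^4\le C\sup_x\|\nabla m\|_{L^2(B_r(x))}^2\big(\|\Delta m\|^2+r^{-2}\|\nabla m\|^2\big).
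\]
By strong convergence, the supremum is small in the rescaled variables for a fixed small $r$. Scaling back and using $\|(\Delta m)^\top\|\le\|\tau\|+C$ completes the proof.
\end{proof}

\begin{lemma}\label{la:Z}
The $\R^3$-valued field $Z=P-S(e_3)$ satisfies $|Z-p|\le Ck\rho$ and
\[
\|Z\|_{H^1}+\big\||\nabla m|P\big\|\le C\Theta .
\]
\end{lemma}

\begin{proof}
The pointwise bound is clear, and it gives $\|Z\|\le C\sqrt N$. Approximating $m$ in $H^3_e$ by maps that are constant near infinity, we may apply \eqref{eq:bochner} to $P$:
\[
\|\cD P\|^2+\frac12\int|\nabla m|^2|P|^2=\|\cD_+P\|^2+\frac12\int|p|^2|P|^2 .
\]
The left side is at least $\frac12\|\nabla Z\|^2$. On the right, $\|\cD_+P\|\le C\Theta$ by \eqref{eq:tau}, and
\[
\big\||p||P|\big\|\le\|Z\|_4^2+Ck\sqrt N\le C\sqrt N\,(\|\nabla Z\|+k).
\]
Since $N$ is small, the gradient term can be absorbed.
\end{proof}

The constant $\frac12$ in the next proposition is what produces the critical current.

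\begin{proposition}\label{prop:barrier}
There is $c_0>0$ such that for all $m\in\cA_-$:
\begin{itemize}
\item[(i)] $\|p\|\le\frac12\|\tau\|+o(\Theta)$;
\item[(ii)] if $4\pi-E(m)\le c_0\kappa^2/L$, then $N\le C\|\tau\|^2$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Apply $2\del(1-\Delta)^{-1}$ to \eqref{eq:noether}. This operator has norm $\frac12$ on $L^2$ and an integrable kernel, and its composition with $\del_j$ is of weak type $(1,1)$. Together with \eqref{eq:dn}, \eqref{eq:GF} and \eqref{eq:gain}, this gives $|Z|\le A+B+Ck\rho$ with non-negative functions satisfying
\[
\|A\|\le\tfrac12\|\tau\|,\qquad\|B\|_{L^{1,\infty}}\le C(\lambda+N+k\sqrt N)=o(\sqrt N).
\]
We may replace $B$ by $\min\{B,|Z|\}$. By interpolation and Lemma \ref{la:Z}, the $L^2$ norm of this function is at most $C\|B\|_{L^{1,\infty}}^{1/3}\|Z\|_4^{2/3}=o(\Theta)$. Since $\|Z-p\|\le Ck\sqrt N$, claim (i) follows.

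(ii) We may assume $\|\tau\|^2\le N$. We first show that $N$ cannot be too small. Multiply $2\kappa\le|P|+|Z|$ by $\rho^2|\nabla m|$ and integrate. Using Lemma \ref{la:Z} and $\|Z\|_r\le C\sqrt r\|Z\|_{H^1}$ for $r\ge2$, we find
\[
2\kappa I\le C\lambda\sqrt N+\|\rho^2\nabla m\|_{r/(r-1)}\|Z\|_r\le o(N)+CI^{1-2/r}\sqrt{rN}.
\]
By \eqref{eq:basic}, $N\le4\kappa I\le I$. So the term $o(N)$ can be absorbed, and $\kappa^2\le CrN^{1-4/r}$. The choice $r=L$ gives $N\ge2c_0\kappa^2/L$ for some $c_0>0$. With this $c_0$, the hypothesis implies $4\pi-E\le N/2$.

Now test with $\zeta=m_3m-e_3$, for which $|\zeta|\le\rho$, $\cD_-\zeta=m_3p$, and $\grad V\cdot\zeta=2V+O(\rho^3)$. From \eqref{eq:bog} and \eqref{eq:tau}, first for compactly supported $m-e_3$ and then by density,
\[
-\la\tau,\zeta\ra=2N+E_D+O\Big(\int\rho^2\big(|p|^2+k|p|+\rho\big)\Big).
\]
The error is at most $C\lambda(\|Z\|_4^2+\sqrt N)=o(N)$, while $2N+E_D=N-(4\pi-E)\ge N/2$. Hence $N/4\le C\|\tau\|\sqrt N$.
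\end{proof}

\section{Spectral gap away from equilibrium}\label{sec:gap}

By \eqref{eq:jacobi} and Lemma \ref{la:Z} we have $\|\mathcal R\|\le C\Theta$ on $\cA_-$. To treat $\mathcal R$ as a perturbation of $\mathcal J_0$ we need an $L^4$ bound that is better, by a logarithm, than the one suggested by scaling.

\begin{proposition}\label{prop:gap}
Let $m\in\cA_-$, and let $\sigma\in H^\infty$ be a tangent field with $\la\sigma,\del_jm\ra=0$ for $j=1,2$. Then
\[
\|\sigma\|_4^2\le C\lambda^{-1/2}\|\sigma\|\|\cD_-\sigma\|+C\Big(\frac1{\lambda|\log\lambda|}+\|\tau\|\Big)\|\sigma\|^2 .
\]
\end{proposition}

\begin{proof}
Otherwise the inequality fails with diverging constants along a sequence with $k\to0$, and hence $\lambda\to0$. Put $T=\lambda\|\tau\|$. Rescale and translate as in Lemma \ref{la:bubble}, and normalize $\|\sigma\|_4=1$. In the new variables, with $f=\cD_-\sigma$,
\[
\|\sigma\|\|f\|=o(\lambda^{1/2}),\qquad\|\sigma\|^2=o(|\log\lambda|),\qquad T\|\sigma\|^2=o(1).
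\]

\emph{Step 1: the limit.}
By \eqref{eq:bochner} and \eqref{eq:gain}, $\|\cD\sigma\|^2\le\|f\|^2+C(1+T)$. Ladyzhenskaya's inequality for $|\sigma|$ gives $1\le C\|\sigma\|\|\cD\sigma\|$, and so $\|\sigma\|\ge c$. Thus $\|f\|=o(\lambda^{1/2})$ and $T\to0$. Consequently $\nabla m$ is bounded in $H^1$ and converges to $\nabla\Phi$ in $L^2\cap L^4$, and $\nabla\sigma$ is bounded in $L^2$.

Along a subsequence, $\sigma\to\sigma_\infty$ in $L^4_{\rm loc}$ and $|\nabla m||\sigma|\to|\nabla\Phi||\sigma_\infty|$ in $L^2$. The limit $\sigma_\infty\in L^4$ is tangent along $\Phi$, with $\cD_-\sigma_\infty=0$. The field $q(\Phi)$ solves the same equation and has length comparable to $(1+|z|^2)^{-1}$. By Liouville's theorem,
\[
\sigma_\infty=(b_0+b_1\bar z)\,q(\Phi),\qquad b_0,b_1\in\C .
\]
Identity \eqref{eq:bochner} holds for $\sigma$ and for $\sigma_\infty$. It shows that $\cD\sigma\to\cD\sigma_\infty$ strongly in $L^2$.

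\emph{Step 2: $\sigma_\infty\ne0$.}
Let $g=2\del\sigma'-f'$. If $\sigma_\infty=0$, then \eqref{eq:dsigma} and H\"older's inequality show that $g$ and $\nabla(\rho^2|\sigma|)$ tend to zero in $L^{4/3}$. By \eqref{eq:CR} and Sobolev's inequality, $\sigma'$ and $\rho^2\sigma$ tend to zero in $L^4$. This contradicts $\|\sigma\|_4=1$.

\emph{Step 3: $b_1=0$.}
By \eqref{eq:dsigma},
\[
\|g\|_{L^1(|x|>R)}\le C\|\cD\sigma\|_{L^2(|x|>R)}+C\|\nabla m\|_{L^2(|x|>R)},
\]
so $g\to2\del\sigma_\infty'$ in $L^1$. Let $\chi$ equal $1$ for $|x|\le\lambda^{-1/8}$, vanish for $|x|\ge\lambda^{-1/4}$, and be affine in $\log|x|$ in between. Then
\[
\Big|\int\chi g\Big|\le\|\nabla\chi\|\|\sigma\|+\|\chi\|\|f\|\le\frac{C\|\sigma\|}{|\log\lambda|^{1/2}}+C\lambda^{-1/4}\|f\|\to0 .
\]
On the other hand $\sigma_\infty'=-4ab_1/\bar z+O(|z|^{-2})$, so $\int2\del\sigma'_\infty=-8\pi ab_1$. Hence $b_1=0$, and $\sigma_\infty=\xi\cdot\nabla\Phi$ for some $\xi\in\R^2\setminus\{0\}$.

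\emph{Step 4: orthogonality passes to the limit.}
By \eqref{eq:dn}, \eqref{eq:basic} and the Calder\'on-Zygmund inequality, $|\nabla m|\le A+B$ with $\|A\|\le C\|p\|\le C\lambda^{1/2}$ and $\|B\|_{6/5}\le C$. Replacing $B$ by $\min\{B,|\nabla m|\}$ and interpolating, we get
\[
\int_{|x|>R}|\sigma||\nabla m|\le C\lambda^{1/2}\|\sigma\|+C\|\nabla m\|_{L^2(|x|>R)}^{1/4}.
\]
Therefore $0=\la\sigma,\xi\cdot\nabla m\ra\to\|\xi\cdot\nabla\Phi\|^2>0$, a contradiction.
\end{proof}

\section{Solitonic motion}\label{sec:motion}

In this section constants may also depend on $\alpha$ and $\theta$. In the frame moving with velocity $v(t)$, equation \eqref{eq:LLG} becomes
\begin{equation}\label{eq:flow}
(\alpha+i)\del_tm=\tau-u\cdot\nabla m,\qquad u=(\beta-\alpha)v,\quad|u|\le2\theta\alpha .
\end{equation}
We use the standard local theory for this quasilinear parabolic system, cf.\ \cite{DM}. Data in $H_e^\infty$ have unique local solutions, which depend smoothly on the data. As long as the subcritical $H^2$ norm stays bounded, the solution continues and all higher norms stay bounded.

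\subsection{No collapse}
Regard $u$ as a complex number. Then $iup-i\,u\cdot\nabla m$ is a constant real combination of $\del_1m$ and $\del_2m$, and so is orthogonal to $\tau$. Since $\frac{\mathrm d}{\mathrm dt}E=-\la\tau,\del_tm\ra$, it follows that
\begin{equation}\label{eq:energy}
(1+\alpha^2)\frac{\mathrm dE}{\mathrm dt}\le-\alpha\|\tau\|^2+2\theta\alpha\|\tau\|\|p\| .
\end{equation}

\begin{proposition}\label{prop:global}
Assertion (i) of Theorem \ref{thm:dyn} holds. After a time bounded in terms of $\kappa$ and a lower bound for $4\pi-E(m(0))$, we have $\lambda\ge c\kappa/L$. Moreover,
\begin{equation}\label{eq:average}
\int_{t_1}^{t_2}\Theta^2\dif t\le o(\kappa^2)\,(1+t_2-t_1)\qquad\text{for }0\le t_1\le t_2 .
\end{equation}
\end{proposition}

\begin{proof}
Whenever $0<4\pi-E\le c_0\kappa^2/L$, Proposition \ref{prop:barrier} gives $\|p\|\le(\frac12+o(1))\|\tau\|$. Since $\theta<1$, \eqref{eq:energy} and \eqref{eq:basic} then yield
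\[
\frac{\mathrm dE}{\mathrm dt}\le-c\|\tau\|^2\le-cN\le-c(4\pi-E)^2 .
\]
So $4\pi-E$ increases until it reaches $c_0\kappa^2/L$, and never falls below this value afterwards. By \eqref{eq:basic}, $\lambda$ is bounded away from zero, and eventually $\lambda\ge c\kappa/L$. At all times $\frac{\mathrm d}{\mathrm dt}E\le-c\|\tau\|^2+CN$, which with \eqref{eq:gain} gives \eqref{eq:average}.

It remains to bound $Y=1+\|\Delta m\|^2$. Solve \eqref{eq:flow} for $\del_tm$, differentiate, and test with $\nabla\Delta m$. Since $|\nabla m|^2\le|\Delta m|$,
\[
\dot Y+c\|\nabla\Delta m\|^2\le C\|\nabla m\|_4^2\|\nabla^2m\|_4^2+CY,
\]
and hence $\dot Y\le CY^2$ by interpolation. By \eqref{eq:gain} and \eqref{eq:average}, the integrals of $Y$ over time intervals of length at most one are bounded. The uniform Gronwall lemma shows that $Y$ is bounded.
\end{proof}

\subsection{Contraction}
The linearization of \eqref{eq:flow} along a solution is
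\begin{equation}\label{eq:lin}
(\alpha+i)\cD_t\eta=-\mathcal J\eta-u\cdot\cD\eta .
\end{equation}
It is solved by $\del_1m$ and $\del_2m$. The Gram matrix of these two fields is uniformly invertible on $\cA_-$, because $Q\ne0$ and $\|\nabla m\|\le C$.

\begin{proposition}\label{prop:contract}
Let $m$ be a solution in $\cA_-$, and let $\eta$ be an $H^\infty$ solution of \eqref{eq:lin}. Write $\eta=\sigma+a(t)\cdot\nabla m$ with $\sigma$ orthogonal to $\del_1m,\del_2m$. Then
\[
\|\sigma(t)\|\le C_me^{-2\gamma t}\|\sigma(0)\|,\qquad\gamma=\frac{\alpha(1-\theta)}{8(1+\alpha^2)},
\]
where $C_m$ is uniform for $m(0)$ in compact subsets of $\cA_-$.
\end{proposition}

\begin{proof}
The field $\sigma$ solves \eqref{eq:lin} up to a term $-\dot a\cdot\nabla m$ in $\cD_t\sigma$, and this term is orthogonal to $\sigma$. Put $f=\cD_-\sigma$. We have $\la i\mathcal J_0\sigma,\sigma\ra=0$ and $\la\cD_j\sigma,\sigma\ra=0$, and the latter gives $\la i\,u\cdot\cD\sigma,\sigma\ra=\la iuf,\sigma\ra$. Hence
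\begin{align*}
\frac{1+\alpha^2}2\frac{\mathrm d}{\mathrm dt}\|\sigma\|^2&\le-\alpha\la\mathcal J_0\sigma,\sigma\ra+|u|\|f\|\|\sigma\|+C\|\mathcal R\|\|\sigma\|_4^2\\
&\le-\alpha(1-\theta-Ck)\big(\|f\|^2+\|\sigma\|^2\big)+C\Theta\|\sigma\|_4^2 .
\end{align*}
After the waiting time of Proposition \ref{prop:global} we have $c\kappa/L\le\lambda\le\kappa$. Then both $\lambda^{-1/2}$ and $(\lambda|\log\lambda|)^{-1}$ are at most $C/\kappa$. By Proposition \ref{prop:gap} and Young's inequality, the right side is at most
\[
\Big(-\frac{\alpha(1-\theta)}2+\frac{C\Theta^2}{\kappa^2}\Big)\|\sigma\|^2 .
\]
The decay follows from \eqref{eq:average}. During the waiting time the same computation, with the available lower bound on $\lambda$, bounds the growth of $\|\sigma\|$.
\end{proof}

\subsection{Traveling waves}

\begin{proposition}\label{prop:wave}
If $u$ is constant, every solution in $\cA_-$ converges to a traveling wave with profile in $\cA_-$, in the sense of Theorem \ref{thm:dyn}(iii). If $u=0$, the limit is a critical point of $E$.
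\end{proposition}

\begin{proof}
Apply Proposition \ref{prop:contract} to $\eta=\del_tm$. The translated maps $\hat m(t)=m(t,\cdot-\int_0^ta)$ satisfy $\|\del_t\hat m\|=\|\sigma\|\le Ce^{-2\gamma t}$. By interpolation with the uniform bounds, they converge in every $H^j$ at rate $e^{-\gamma t}$. The limit $m_\infty$ lies in $\cA_-$, because $4\pi-E$ stays away from zero.

By \eqref{eq:flow}, $a(t)$ is a locally Lipschitz function of $\hat m(t)\in H^2_e$. So it converges at the same rate to some $a_\infty$, and $\int_0^\infty(a-a_\infty)$ exists. In the limit,
\[
(\alpha+i)\,a_\infty\cdot\nabla m_\infty=\tau(m_\infty)-u\cdot\nabla m_\infty,
\]
so $m_\infty(x+a_\infty t)$ solves \eqref{eq:flow}. Its energy is constant. If $u=0$, we may take $\theta=0$ in \eqref{eq:energy}, and thus $\tau(m_\infty)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dyn}]
Only (ii) and the uniqueness in (iii) remain. By Proposition \ref{prop:wave} and Theorem \ref{thm:crit}, the flow with $u=0$ takes each element of $\cA_-$ into an arbitrarily small $H^2$ neighborhood of a translate of $m_-$. Hence any two elements of $\cA_-$ are joined by a piecewise smooth path in $\cA_-$.

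Let $m^s(t)$, $0\le s\le1$, be the solutions with the given current that start from such a path. Proposition \ref{prop:contract} gives $\del_sm^s=a(s,t)\cdot\nabla m^s+\sigma$ with $\|\sigma\|\le Ce^{-2\gamma t}$. Translating by $\int_0^sa$ and integrating in $s$ proves (ii). Applied to two traveling waves, (ii) shows that their profiles agree up to translation. The profile determines the velocity.
\end{proof}

\appendix
\section{Properties of low-energy critical points}

We prove Proposition \ref{prop:shape}. Consider a sequence of non-constant critical points satisfying \eqref{eq:low}, with $k\to0$. It suffices to obtain the conclusion eventually along a subsequence. We suppress the index, write $r=|x|$, and denote the modified Bessel functions by $K_j$.

Two facts hold for a small $\eta_0>0$. First, interior regularity gives
\begin{equation}\label{eq:interior}
s|\nabla m(x)|+s^2|\nabla^2m(x)|\le C\sup_{B_s(x)}\rho\qquad\text{if }s\le1\text{ and }\sup_{B_s(x)}\rho\le\eta_0 .
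\end{equation}
Second, the third component of $\tau=0$ reads
\[
\tfrac12\Delta\rho^2=m_3|\nabla m|^2+\rho^2+O(\rho^3+k\rho^2|\nabla m|),
\]
so that $\Delta\rho^2\ge(\frac75)^2\rho^2$ where $\rho\le\eta_0$. By the maximum principle, $\sup\rho>\eta_0$, and each individual solution satisfies $\rho=O(e^{-7r/10})$.

\subsection{There is exactly one bubble}
Derrick's identity $E_D+2\int V=0$ gives $\|\rho\|\le Ck$, and hence $\|(\Delta m)^\top\|\le Ck$.

We use the energy identity and the no-neck theorem \cite{DT,QT,LW}. They concern maps from a disc to $\St$ with $\nabla m$ and $(\Delta m)^\top$ bounded in $L^2$. On smaller discs, a subsequence is the sum of its weak limit, finitely many terms $\Phi_j((x-x_j)/\lambda_j)-\Phi_j(\infty)$, and a remainder tending to zero in $H^1\cap L^\infty$. Here the $\Phi_j$ are non-constant harmonic spheres, $\lambda_j\to0$, and the energies add up.

In our case, small-energy regularity shows that $\rho\to0$ uniformly outside a bounded number of unit discs, and all weak limits equal $e_3$. So there is at least one bubble, and
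\[
4\pi\sum|Q(\Phi_j)|\le\liminf E(m),\qquad\sum Q(\Phi_j)=Q(m).
\]
By \eqref{eq:low} there is exactly one bubble, and it has degree $\pm1$. After an isometry of the plane, which changes $D$ but not $k$ or $V$, we find scales $\lambda\to0$ such that
\[
m(\lambda\,\cdot)\to\Phi=\frac{(2x,\,r^2-1)}{1+r^2}\qquad\text{uniformly on $\R^2$ and in }C^2_{\rm loc}.
\]

\subsection{A first decay estimate}
Let $\Gamma=K_0(r)/2\pi$. By \eqref{eq:noether},
\begin{equation}\label{eq:rep}
n=-\sum_j\del_j\Gamma*\cG_j-\Gamma*\cF,\qquad\text{so}\qquad|n|\le CK_1*(|\cG|+|\cF|).
\end{equation}
Put
\[
\ell=\min\{\lambda+r,1\},\qquad\phi=\Big(\frac\lambda{\lambda+r}\Big)^{2/3}e^{-2r/3},\qquad M=\sup\frac\rho\phi<\infty .
\]
Since $K_1\le C(1+r^{-1})e^{-r}$, we have $K_1*(\phi/\ell)\le C\phi$ uniformly in $\lambda$.

Given $\eta\le\eta_0$, choose $R\ge1$ such that $\rho\le\eta$ for $r\ge R\lambda$. For $r\ge4R\lambda$, \eqref{eq:GF} and \eqref{eq:interior} give $|\cG|+|\cF|\le C\eta M\phi/\ell$, and also $\rho\le2|n|$. For $r\le4R\lambda$ we have $\rho+\ell(|\cG|+|\cF|)\le C_R\phi$. Thus $M\le C_R+C\eta M$. Fixing $\eta$ small, we conclude that
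\begin{equation}\label{eq:decay}
\begin{gathered}
\rho+\ell|\nabla m|+\ell^2|\nabla^2m|\le C\phi,\\
|\cG|+\ell|\Div\cG|\le C\phi^3/\ell,\qquad|\cF|\le C\phi^2(1+k/\ell).
\end{gathered}
\end{equation}

\subsection{The exterior profile}
Let $n_0=2\lambda K_1(r)z/r$. We claim that for $r\ge2\lambda$,
\begin{equation}\label{eq:profile}
n=n_0(1+\vartheta),\qquad|\vartheta|+r|\nabla\vartheta|\le o(1)+C(\lambda/r)^{1/2}.
\end{equation}

By \eqref{eq:decay} and dominated convergence, $\lambda^{-1}\int\cG_j\to2\int\Phi'\del_j\Phi_3$. This limit is $4\pi$ for $j=1$ and $4\pi i$ for $j=2$. Hence $-\sum_j\del_j\Gamma\int\cG_j=n_0+o(\lambda)K_1$. For $\lambda\le r\le3$, the remaining terms in \eqref{eq:rep} satisfy
\begin{align*}
\int|\nabla\Gamma(x-y)-\nabla\Gamma(x)||\cG(y)|\dif y&\le C\frac{\lambda^2}{r^2}\log\Big(2+\frac r\lambda\Big),\\
K_1*|\cF|&\le C(\lambda^{1/3}+k)\frac\lambda r .
\end{align*}
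This gives the bound on $|\vartheta|$ in this range. Interior estimates for $(1-\Delta)(n-n_0)=-\Div\cG-\cF$, with \eqref{eq:decay}, then give \eqref{eq:profile} for $r\le2$.

Next let $\chi$ vanish on $B_{1/2}$ and equal $1$ outside $B_1$. By what we have shown, $\chi(n-n_0)=\Gamma*f$ with $|f|\le o(\lambda)e^{-4r/3}$. For $r\ge1$ the kernel $\mathcal K(x,y)=\Gamma(x-y)/K_1(r)$ satisfies
\[
|\mathcal K|+r|\nabla_x\mathcal K|\le C(1+|y|)^{3/2}e^{|y|}\big(1+|x-y|^{-1}\big).
\]
For $|y|\le r/2$ this follows from the differentiable asymptotics $K_j\sim\sqrt{\pi/2r}\,e^{-r}$ and from $|\nabla_x(|x|-|x-y|)|\le2|y|/r$. For $|y|>r/2$ it follows from $r-|x-y|\le|y|$. Integrating against $f$ proves \eqref{eq:profile} for $r\ge1$.

Combining \eqref{eq:profile} and \eqref{eq:dn} with the convergence to $\Phi$, we obtain
\begin{equation}\label{eq:sharp}
\begin{gathered}
0<\rho\le C\lambda\ell^{-1}e^{-r},\quad|\nabla m|\le C\rho/\ell\qquad\text{on }\R^2,\\
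\rho\ge c\lambda/\ell,\quad|q|\ge c\lambda/\ell^2\qquad\text{on }B_1 .
\end{gathered}
\end{equation}

\subsection{The gradient bounds}
The second condition in \eqref{eq:modica} follows from
\begin{equation}\label{eq:pq}
|p|<\sqrt{2V}<|q| .
\end{equation}

Near the core, \eqref{eq:profile} is too weak to bound $p$. We use instead the Hopf differential $H=4\,\del m\cdot\del m$, for which $|H|=|p||q|$. By \eqref{eq:sharp},
\[
|\bar\del H|=2|\Delta m\cdot\del m|\le C\big(\lambda^2\ell^{-3}+k\lambda^3\ell^{-5}\big)e^{-2r}.
\]
The Cauchy-Pompeiu formula for $H$ gives $|H|\le C(1+k/\lambda)$, which we use for $r\le\lambda$. The same formula for $z^2H$ gives
\[
r^2|H|\le C\lambda^2\big(\log(2/r)+k/r\big)\qquad\text{for }\lambda\le r\le1 .
\]
With \eqref{eq:sharp}, it follows that
\[
|p|\le C\big(\ell\log(2/\ell)+k\big)\rho,\qquad|q|\ge c\rho/\ell\qquad\text{on }B_1 .
\]
Since $V\asymp\rho^2$, \eqref{eq:pq} holds on a fixed disc $B_{r_0}$.

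For $r\ge r_0$ we have $\rho\le C\lambda e^{-r}$, $|\del n_0|=\lambda K_0$ and $|\bar\del n_0|=\lambda K_2$. So \eqref{eq:dn} and \eqref{eq:profile} give, uniformly in $r\ge r_0$,
\[
\frac{|p|}{\sqrt{2V}}=\frac{K_0}{K_1}+\frac{o(1)}r,\qquad\frac{|q|}{\sqrt{2V}}=\frac{K_2}{K_1}+\frac{o(1)}r .
\]
The functions $r(1-K_0/K_1)$ and $r(K_2/K_1-1)$ are positive and tend to $\frac12$ and $\frac32$ at infinity. Hence \eqref{eq:pq} holds everywhere.

In particular $J<0$. Since $m$ omits $e_3$ and tends to $e_3$ at infinity, it is a proper local diffeomorphism into the simply connected surface $\St\setminus\{e_3\}$. It is therefore a diffeomorphism. The first condition in \eqref{eq:modica} is contained in \eqref{eq:sharp}. \qed

\begin{thebibliography}{99}

\bibitem{BRS} B. Barton-Singer, C. Ross, and B. J. Schroers. Magnetic skyrmions at critical coupling. \emph{Comm. Math. Phys.} 375 (2020), 2259--2280.

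\bibitem{BMS} A. Bernand-Mantel, C. B. Muratov, and T. M. Simon. A quantitative description of skyrmions in ultrathin ferromagnetic films and rigidity of degree $\pm1$ harmonic maps from $\R^2$ to $\St$. \emph{Arch. Ration. Mech. Anal.} 239 (2021), 219--299.

\bibitem{DMSS} G. Di Fratta, C. B. Muratov, T. M. Simon, and V. V. Slastikov. Uniqueness and radial symmetry of magnetic skyrmions. arXiv:2611.02141.

\bibitem{DT} W. Ding and G. Tian. Energy identity for a class of approximate harmonic maps from surfaces. \emph{Comm. Anal. Geom.} 3 (1995), 543--554.

\bibitem{DM} L. D\"oring and C. Melcher. Compactness results for static and dynamic chiral skyrmions near the conformal limit. \emph{Calc. Var. Partial Differential Equations} 56 (2017), 60.

\bibitem{Duan} X. Duan. Symmetry and uniqueness of degree $-1$ minimizers of a chiral magnetic energy. arXiv:2610.39651.

\bibitem{GW} S. Gustafson and L. Wang. Co-rotational chiral magnetic skyrmions near harmonic maps. \emph{J. Funct. Anal.} 280 (2021), 108867.

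\bibitem{Hof} M. Hoffmann, B. Zimmermann, G. P. M\"uller, D. Sch\"urhoff, N. S. Kiselev, C. Melcher, and S. Bl\"ugel. Antiskyrmions stabilized at interfaces by anisotropic Dzyaloshinskii-Moriya interactions. \emph{Nat. Commun.} 8 (2017), 308.

\bibitem{IMRS} S. Ibrahim, T. Miura, C. Rom\'an, and I. Shimizu. Phase transition thresholds and chiral magnetic fields of general degree. arXiv:2512.24598.

\bibitem{Li} X. Li. Global minimality and local stability of chiral skyrmions. arXiv:2611.35580.

\bibitem{LM} X. Li and C. Melcher. Stability of axisymmetric chiral skyrmions. \emph{J. Funct. Anal.} 275 (2018), 2817--2844.

\bibitem{LW} F. Lin and C. Wang. Energy identity of harmonic map flows from surfaces at finite singular time. \emph{Calc. Var. Partial Differential Equations} 6 (1998), 369--380.

\bibitem{MRME} J. Masell, D. R. Rodrigues, B. F. McKeever, and K. Everschor-Sitte. Spin-transfer torque driven motion, deformation, and instabilities of magnetic skyrmions at high currents. \emph{Phys. Rev. B} 101 (2020), 214428.

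\bibitem{Mel} C. Melcher. Chiral skyrmions in the plane. \emph{Proc. R. Soc. A} 470 (2014), 20140394.

\bibitem{QT} J. Qing and G. Tian. Bubbling of the heat flows for harmonic maps from surfaces. \emph{Comm. Pure Appl. Math.} 50 (1997), 295--310.

\bibitem{Str} M. Struwe. On the evolution of harmonic mappings of Riemannian surfaces. \emph{Comment. Math. Helv.} 60 (1985), 558--581.

\end{thebibliography}

\end{document}
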